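# Necessary and sufficient conditions for deviation inequalities and moderate deviations of bifurcating Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which ergodic bifurcating Markov chains satisfy exponential deviation inequalities. First, we prove a dichotomy. Either the empirical means of all bounded functions concentrate exponentially in the size of the population, or almost the whole population can leave any small set at a subexponential cost. Next, when sisters are nonnegatively correlated, we show that the first case is equivalent to a drift condition, which reads $QU\le K\sqrt U$ for conditionally i.i.d. sisters. It is also equivalent to a doubly exponential moment for a return time. For such chains, the moderate deviation principle holds at every scale for all bounded functions if and only if a random lineage converges at a rate $\alpha<1/\sqrt2$, with the logarithm of such a $U$ as prefactor. Geometric ergodicity is not enough, whatever its rate. As applications, we find the exact concentration thresholds of the Gaussian bifurcating autoregressive process and of a size-structured model of cell division.

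## 1. Introduction

A bifurcating Markov chain (BMC) records a trait along the genealogy of a population in which every individual has two daughters. Guyon [13] developed the theory in order to test for aging in lineages of *Escherichia coli*. Such tests rest on empirical means, so one needs to know how unlikely these means are to be far from their limits.

Bitseki Penda, Djellout and Guillin [3] began the study of this question. They obtained polynomial bounds when a random lineage is geometrically ergodic, and exponential bounds when it is uniformly ergodic. In each case they deduced a moderate deviation principle (MDP) for martingale functionals. Uniform ergodicity is also assumed in the Bernstein inequalities of [6] and in the MDP of [5] for functions of one variable. It fails for the usual models on unbounded state spaces. In [4] it is traded for Gaussian tails and a contraction in Wasserstein distance.

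Both [3, Remark 3.4] and [6, Section 2] suggest that geometric ergodicity should suffice. This is what happens for ordinary Markov chains, where geometric ergodicity yields moderate deviations [9] and is equivalent to subgaussian concentration [10]. On a tree it does not suffice: an accident affecting a few early ancestors is cheap compared with the size of a late generation, yet that whole generation inherits it. We find the conditions that are both necessary and sufficient.

### 1.1. The model

Individuals are the positive integers, and $i$ is the mother of $2i$ and $2i+1$. Generation $r$ is $\mathbb G_r=\{2^r,\dots,2^{r+1}-1\}$, and $\mathbb T_r=\mathbb G_0\cup\dots\cup\mathbb G_r$. We write $\mathbb H_r$ for either of these two sets.

The guiding example is the bifurcating autoregressive process (BAR) of [7, 13]:
$$X_{2i+\eta}=\alpha_\eta X_i+\beta_\eta+\varepsilon_{2i+\eta},\qquad \eta\in\{0,1\}. \tag{1.1}$$
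Here $|\alpha_0|,|\alpha_1|<1$, and the pairs $(\varepsilon_{2i},\varepsilon_{2i+1})$ are i.i.d. centered Gaussian vectors with an invertible covariance matrix.

### 1.2. Definitions

Let $S$ be a separable metric space and $P$ a probability kernel from $S$ to $S^2$. All functions and sets are Borel. We write $Pf(x)=\int f(x,y,z)P(x,dy,dz)$ and $(u\otimes v)(y,z)=u(y)v(z)$.

**Definition 1.1** ([13]). The family $(X_i)$ is a BMC with kernel $P$ if, given $\mathcal F_r=\sigma(X_i,\ i\in\mathbb T_r)$, the pairs $(X_{2i},X_{2i+1})$, $i\in\mathbb G_r$, are independent with laws $P(X_i,\cdot)$.

We write $\mathbb P_\nu$ when $X_1$ has law $\nu$, and $\mathbb P_x$ when $X_1=x$. The average $Q$ of the two marginals of $P$ is the kernel of the trait $(Y_r)$ along a uniformly chosen lineage. For $f$ defined on $S^3$, put
$$M_I(f)=\sum_{i\in I}f(X_i,X_{2i},X_{2i+1}),\qquad \overline M_I(f)=M_I(f)/|I|.$$
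A function on $S$ is regarded as a function of the first variable.

Throughout the paper we assume ergodicity, with no rate.

**(E)** There is a probability $\mu$ such that $d_r(x):=\sup_A|Q^r(x,A)-\mu(A)|\to0$ for every $x\in S$.

Then $\mu$ is invariant and $d_r$ is nonincreasing in $r$. "Almost every" (a.e.) refers to $\mu$, and $f$ is *centered* if $\mu(f)=0$. A set $C$ is *small* if $Q^m(x,\cdot)\ge\psi$ for all $x\in C$, for some $m\ge1$ and some nonzero measure $\psi$.

A *scale* is a positive sequence $(b_r)$ with $b_r2^{-r/2}\to\infty$ and $b_r2^{-r}\to0$. We say that $f$ satisfies the *MDP along $\mathbb H_r$ at this scale with variance $\sigma^2$* if $M_{\mathbb H_r}(f)/b_r$ satisfies the large deviation principle with speed $b_r^2/|\mathbb H_r|$ and rate function $y^2/(2\sigma^2)$. When $\sigma=0$, the rate function is infinite off $0$.

**Definition 1.2.** A *drift function* is a function $V:S\to[1,\infty]$, not identically infinite, such that for some $B\ge1$
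$$P(e^V\otimes e^V)\le e^B e^V. \tag{1.2}$$
We denote by $\alpha_*$ the infimum of the $\alpha\in(0,1]$ with the following property: for every bounded centered $f$ on $S$, there are a drift function $V$ and a constant $a$ such that
$$|Q^kf|\le a\,\alpha^kV\qquad\text{for all }k\ge0. \tag{1.3}$$

The set $\{V<\infty\}$ is absorbing, so it has full measure. Condition (1.3) is the geometric ergodicity hypothesis of [3], with the added requirement (1.2) on the prefactor. Uniform ergodicity is the case $V\equiv1$. If $P(x,\cdot)=Q(x,\cdot)\otimes Q(x,\cdot)$, then (1.2) says that $U=e^V$ satisfies $QU\le K\sqrt U$. This is to be compared with the classical drift condition $QU\le\lambda U+K$, $\lambda<1$.

Some converse statements require nonnegatively correlated sisters.

**(PD)** $P(u\otimes u)\ge0$ for every bounded real function $u$.

This holds whenever the sisters are i.i.d. given the mother and an auxiliary variable. Examples are conditionally i.i.d. sisters, identical sisters, and the symmetric BAR with nonnegative noise correlation.

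### 1.3. Objectives

We establish the following.

- For every ergodic BMC, a single deviation estimate for a single small set implies exponential deviation inequalities for all bounded functions (Theorem 2.2). For nondegenerate chains, these inequalities are equivalent to the MDP at every scale for bounded martingale functionals (Theorem 2.4).
- For every BMC, a drift function gives explicit deviation inequalities, for possibly unbounded functions (Theorem 3.1).
- Under (PD), the number $\alpha_*$ decides both questions (Theorems 3.5 and 3.9):
$$\text{exponential deviation inequalities}\iff\alpha_*<1,$$
$$\text{MDP along $\mathbb G_r$ at every scale for all bounded centered }f\iff2\alpha_*^2<1.$$
It also determines the best power of the deviation in the exponent (Theorem 3.7).
- The process (1.1) satisfies exponential deviation inequalities if and only if $2|\alpha_0\alpha_1|<1$ (Proposition 4.1).

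Hypothesis (PD) cannot be removed from Theorem 3.5 (Remark 4.2). Without it, our condition for the MDP of functions of one variable is only shown to be sufficient.

Several ideas come from earlier work. The threshold $2\alpha^2=1$ goes back to Kesten and Stigum [14]. The decomposition into martingales, generation by generation, is used in [2, 3, 5]. The nonlinear recursion of Section 2.1 appears, for finite $S$, in Ban, Lai and Wu [1]. Theorem 3.5 is modeled on the characterizations of geometric ergodicity in [10, 18], and multiplicative drift conditions for ordinary chains are studied in [15]. The last step in the proof of Theorem 3.9 passes from strong to uniform convergence of operators. It is inspired by theorems of Lotz [17] and Datko [8], and uses the category argument of the Vitali–Hahn–Saks theorem and a splitting of Doeblin–Fortet type.

Section 2 proves the dichotomy. Section 3 studies drift functions, and Section 4 treats two models. The longer proofs are in Appendix A, and the results we quote are stated in Appendix B. The letters $K$ and $c$ denote positive constants that may change from line to line.

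## 2. Control of the Laplace transform and consequences

### 2.1. The pressure

For $g$ defined on $S$, put $Lg=\log P(e^g\otimes e^g)$. By the branching property,
$$L^rg(x)=\log\mathbb E_x\exp M_{\mathbb G_r}(g).$$
The maps $L^r$ are monotone and convex, and $L(g+c)=Lg+2c$. Jensen's inequality gives $Lg\ge2Qg$.

**Lemma 2.1.** *For bounded $g$, the sequence $2^{-r}\mu(L^rg)$ increases to a limit $\Lambda(g)$, and the following hold.*

(a) *$2^{-r}L^rg\to\Lambda(g)$ a.e.*

(b) *For every $\nu$, $\liminf_r2^{-r}\log\mathbb E_\nu\exp M_{\mathbb G_r}(g)\ge\Lambda(g)$.*

(c) *$\Lambda$ is monotone and convex, $\Lambda(0)=0$, $\Lambda(g+c)=\Lambda(g)+c$, $\Lambda(g)\ge\mu(g)$, and*
$$\Lambda(2^kQ^kg)\le\Lambda(L^kg)=2^k\Lambda(g). \tag{2.1}$$

(d) *$\Lambda$ is lower semicontinuous for the $L^1(\mu)$ distance on uniformly bounded sets.*

*Proof.* Put $\ell_r=2^{-r}L^rg$. Then $|\ell_r|\le\|g\|_\infty$ and $\ell_{r+j}\ge Q^j\ell_r$, so $\mu(\ell_r)$ increases. Moreover,
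$$|Q^j\ell_r-\mu(\ell_r)|\le2\|g\|_\infty d_j.$$
Hence $\liminf_r\ell_r\ge\Lambda(g)$ everywhere, and (b) follows from Jensen's inequality and Fatou's lemma.

For fixed $j$, the nonnegative functions $\ell_{r+j}-Q^j\ell_r$ have summable integrals, so they tend to $0$ a.e. Thus $\limsup_r\ell_r\le\Lambda(g)+2\|g\|_\infty d_j$ a.e. for every $j$, which gives (a).

Part (c) follows from the properties of $L$. Finally, under $\mathbb P_\mu$ the laws of the $X_i$, $i\in\mathbb G_r$, add up to $2^r\mu$. So $g\mapsto\mu(L^rg)$ is $L^1(\mu)$-continuous on uniformly bounded sets, and (d) follows by taking the supremum. ∎

We record one consequence of (b). Let $f$ be bounded, fix $\nu$, and put
$$J(t)=-\limsup_r2^{-r}\log\mathbb P_\nu\big(\overline M_{\mathbb G_r}(f)\ge t\big).$$
Cutting $[0,\|f\|_\infty]$ into short intervals gives, for $\lambda\ge0$,
$$\Lambda(\lambda f)\le0\vee\sup_{0<t\le\|f\|_\infty}\big(\lambda t-J(t)\big). \tag{2.2}$$

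### 2.2. A dichotomy for deviation inequalities

**Theorem 2.2.** *Exactly one of the following holds.*

**(A)** *There are a set $S_0$ with $\mu(S_0)=1$ and constants $c(\delta)>0$ with the following property. For $x\in S_0$, $\delta>0$, $r\ge r(x,\delta)$ and every $f:S^3\to[-1,1]$,*
$$\mathbb P_x\big(|\overline M_{\mathbb H_r}(f)-\mu(Pf)|>\delta\big)\le e^{-c(\delta)|\mathbb H_r|}.$$

**(B)** *For every initial law $\nu$, every small set $C$ and every $\delta>0$,*
$$\lim_{r\to\infty}|\mathbb H_r|^{-1}\log\mathbb P_\nu\big(\overline M_{\mathbb H_r}(\mathbf 1_C)\le\delta\big)=0.$$

*Case (A) holds if and only if $\Lambda(-\mathbf 1_C)<0$ for some small set $C$.*

*Proof.* The two cases exclude each other, because some small set has positive measure (Lemma B.1).

*Part 1. Suppose that $\Lambda(-\mathbf 1_C)=0$ for every small set $C$.* We have
$$\mathbb E_\nu e^{-M_{\mathbb G_r}(\mathbf 1_C)}\le\mathbb P_\nu\big(\overline M_{\mathbb G_r}(\mathbf 1_C)\le\delta\big)+e^{-\delta2^r}.$$
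So Lemma 2.1(b) gives (B) for $\mathbb G_r$.

For $\mathbb T_r$, choose $m$ with $2^{-m}\le\delta$. The set $C'=\{\max_{j\le m}Q^j\mathbf 1_C>\delta\}$ is small by Lemma B.1. On the event $\{\overline M_{\mathbb G_{r-m}}(\mathbf 1_{C'})\le\delta\}$, the conditional mean of $\overline M_{\mathbb T_r}(\mathbf 1_C)$ given $\mathcal F_{r-m}$ is at most $3\delta$. Hence $\overline M_{\mathbb T_r}(\mathbf 1_C)\le6\delta$ with conditional probability at least $1/2$. This proves (B).

*Part 2. Suppose from now on that $\Lambda(-\mathbf 1_C)<0$ for some small set $C$.* By Egorov's theorem, there is a set $A$ with $\mu(A)>0$ and $\sup_Ad_r\to0$. By Lemma B.1, $\eta=\inf_CQ^m\mathbf 1_A>0$ for some $m$.

Starting from a point of $C$, generation $m$ meets $A$ with probability at least $\eta$. Thus $L^m(-\mathbf 1_A)\le-\frac\eta2\mathbf 1_C$. By (2.1) and convexity,
$$\gamma:=-\Lambda(-\mathbf 1_A)\ge-2^{-m-1}\eta\,\Lambda(-\mathbf 1_C)>0.$$

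Put $h_k=-2^{-k}L^k(-\mathbf 1_A)\in[0,1]$. Then $h_0=\mathbf 1_A$, $h_{k+1}\le Qh_k$ and $\mu(h_k)\downarrow\gamma$. On $A$ we have $h_k\le\mu(h_l)+\sup_Ad_{k-l}$ for $l\le k$, so
$$e_k:=\sup_A(h_k-\gamma)^+\longrightarrow0.$$

*Part 3. Few individuals are slow to reach $A$.* Let $\tau=\inf\{j\ge0:Y_j\in A\}$ and $u_m(y)=\mathbb P_y(\tau\ge m)$. The sequence $(h_{k-j}(Y_j))_{j\le k}$ is a submartingale, and $h_0$ vanishes off $A$. Stopping it at $\tau\wedge k$ gives
$$h_k(y)\le\gamma\,\mathbb P_y(\tau\le k)+\mathbb E_y[e_{k-\tau};\ \tau\le k].$$
We average over $k<m$ and obtain, on all of $S$,
$$\gamma u_m\le\frac1m\sum_{k<m}(\gamma-h_k)+\bar e_m,\qquad \bar e_m:=\frac1m\sum_{k<m}e_k\longrightarrow0. \tag{2.3}$$

Let $S_0=\{h_r\to\gamma\}$, which has full measure by Lemma 2.1(a). Fix $x\in S_0$ and put $\Lambda^x(g)=\limsup_r2^{-r}L^rg(x)$. This functional is monotone and convex, vanishes at $0$, and commutes with the addition of constants.

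Since $L^r(-2^kh_k)=-2^{r+k}h_{r+k}$, we have $\Lambda^x(2^k(\gamma-h_k))=0$. By convexity $\Lambda^x(\gamma-h_k)\le0$, and then (2.3) gives $\Lambda^x(\gamma u_m)\le\bar e_m$. Given $\delta>0$, choose $m$ with $\bar e_m<\gamma\delta/2$. Markov's inequality yields, for large $r$,
$$\mathbb P_x\big(\overline M_{\mathbb G_r}(u_m)>\delta\big)\le e^{-\gamma\delta2^r/2}. \tag{2.4}$$

*Part 4. Conclusion.* Choose $l\ge m$ with $\sup_Ad_{l-m}\le\delta$. The strong Markov property at $\tau$ gives $d_l\le u_m+\delta$. So for $|f|\le1$,
$$|Q^lPf-\mu(Pf)|\le2u_m+2\delta.$$
Given $\mathcal F_r$, the variable $\overline M_{\mathbb G_{r+l}}(f)$ is an average of $2^r$ independent variables in $[-1,1]$, with means $Q^lPf(X_i)$, $i\in\mathbb G_r$. Hoeffding's inequality and (2.4) give
$$\mathbb P_x\big(|\overline M_{\mathbb G_{r+l}}(f)-\mu(Pf)|>5\delta\big)\le e^{-\gamma\delta2^r/2}+2e^{-\delta^22^r/2}.$$
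As $l$ depends only on $\delta$, this is (A) for $\mathbb G_r$. For $\mathbb T_r$, apply it to each of the last $n$ generations, where $2^{-n}\le\delta$. The other generations hold a fraction at most $\delta$ of the individuals. ∎

**Remark 2.3.** To prove (A), it is therefore enough to find one initial law, one small set $C$ and one $\delta>0$ such that $\mathbb P_\nu(\overline M_{\mathbb G_r}(\mathbf 1_C)\le\delta)\le e^{-c2^r}$ for large $r$.

### 2.3. Moderate deviations for martingale functionals

**Theorem 2.4.** (a) *In case (A), let $x\in S_0$ and let $f$ be bounded on $S^3$ with $Pf=0$. Under $\mathbb P_x$, the function $f$ satisfies the MDP along $\mathbb H_r$ at every scale, with variance $\sigma^2=\mu(Pf^2)$.*

(b) *In case (B), suppose that some bounded $f_0$ satisfies $Pf_0=0$ and $\inf_SPf_0^2>0$. Then there is a bounded $f$ with $Pf=0$ for which, under every initial law, this MDP fails at some scale.*

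*Proof.* (a) Let $N=|\mathbb H_r|$, $\lambda=tb_r/N$ and $M=M_{\mathbb H_r}(f)$. Put
$$\Psi=M_{\mathbb H_r}(\log Pe^{\lambda f})=\tfrac12\lambda^2M_{\mathbb H_r}(Pf^2)+O(|\lambda|^3N).$$
Successive conditioning gives $\mathbb E_xe^{\lambda M-\Psi}=1$.

The event $\{|\overline M_{\mathbb H_r}(Pf^2)-\sigma^2|>\delta\}$ has probability at most $e^{-cN}$, while $|\lambda M|+|\Psi|=o(N)$ uniformly. This event therefore contributes $o(1)$ to both $\mathbb E_xe^{\lambda M}$ and $\mathbb E_xe^{\lambda M-\Psi}$. Since $\delta$ is arbitrary,
$$\log\mathbb E_xe^{\lambda M}=(\sigma^2/2+o(1))\lambda^2N.$$
Theorem B.3 concludes.

(b) Dividing $f_0$ by $(Pf_0^2)^{1/2}$, we may assume $Pf_0^2=1$. Take a small set $C$ with $\mu(C^c)\le1/10$, and let $f=\mathbf 1_{C^c}(x)f_0(x,y,z)$. Then $\sigma^2\le1/10$, and $\log Pe^{\lambda f}\ge\frac{\lambda^2}3(1-\mathbf 1_C)$ for small $\lambda$.

By (B), $\eta_r=-2^{-r}\log\mathbb E_\nu e^{-M_{\mathbb G_r}(\mathbf 1_C)}$ tends to $0$. With $\lambda_r^2=\sqrt{\eta_r}+1/r$ we get, for each $t>0$,
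$$\log\mathbb E_\nu e^{t\lambda_rM_{\mathbb G_r}(f)}\ge(t^2/3-o(1))\lambda_r^22^r. \tag{2.5}$$

Suppose that the MDP holds along $\mathbb H_r$ at every scale. Azuma's inequality allows us to use the converse in Theorem B.3. For $\mathbb G_r$, this contradicts (2.5) with $t=1$. For $\mathbb T_r$, the Cauchy–Schwarz inequality gives
$$2\log\mathbb E_\nu e^{\lambda_rM_{\mathbb G_r}(f)/2}\le\log\mathbb E_\nu e^{\lambda_rM_{\mathbb T_r}(f)}+\log\mathbb E_\nu e^{-\lambda_rM_{\mathbb T_{r-1}}(f)}=\big(\tfrac32\sigma^2+o(1)\big)\lambda_r^22^r.$$
This contradicts (2.5) with $t=1/2$, since $3/20<1/6$. ∎

## 3. Drift functions and consequences

From now on, test functions are defined on $S$. If $V$ is a drift function, convexity gives $L(tV)\le tV+tB$ for $t\in[0,1]$. Hence
$$L^r(tV)\le tV+tB2^r,\qquad 2QV\le V+B. \tag{3.1}$$

### 3.1. Exponential deviation inequalities

**Theorem 3.1.** *Let $V$ be a drift function. Suppose that $|Q^jf|\le a_jV$ for all $j\ge0$, with $a_j>0$, and put $\Sigma_k^2=\sum_{j\le k}2^ja_j^2$. There is $c_0>0$, depending only on $B$, such that for $0\le k\le r$*
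$$L^r(\lambda f)\le2^{r-k}+V\qquad\text{whenever }|\lambda|\le c_02^{-k/2}/\Sigma_k. \tag{3.2}$$
*Consequently, for all $y>0$,*
$$\mathbb P_x\Big(|\overline M_{\mathbb G_r}(f)|>\frac{1+y}{c_0}\,2^{-k/2}\Sigma_k\Big)\le2\exp\big(V(x)-y2^{r-k}\big). \tag{3.3}$$

*Proof.* See Section A.1. ∎

**Corollary 3.2.** *If $f$ satisfies (1.3) with $\alpha<1$, then for all $r$ and all $\delta\in(0,1]$*
$$\mathbb P_x\big(|\overline M_{\mathbb G_r}(f)|>\delta\big)\le2\exp\big(V(x)-c\,\varphi(\delta)2^r\big),\qquad
\varphi(\delta)=\begin{cases}\delta^2,&2\alpha^2<1,\\ \delta^2/\log(2/\delta),&2\alpha^2=1,\\ \delta^{\log2/\log(1/\alpha)},&2\alpha^2>1,\end{cases}$$
*where $c>0$ depends only on $a$, $\alpha$ and $B$.*

*Proof.* In the three cases, $2^{-k}\Sigma_k^2$ is at most $K2^{-k}$, $K(k+1)2^{-k}$ and $K\alpha^{2k}$ respectively. So the least $k$ with $2c_0^{-1}2^{-k/2}\Sigma_k\le\delta$ satisfies $2^{-k}\ge c\varphi(\delta)$. If $k\le r$, apply (3.3) with $y=1$. If $k>r$, the claimed bound exceeds $1$. ∎

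**Remark 3.3.** For bounded $f$ the corollary also holds along $\mathbb T_r$, with $c$ depending on $\|f\|_\infty$ as well. Apply (3.2) to the pairs $(r-l,k-l)$, $0\le l\le k$, and combine them by Hölder's inequality with weights proportional to $2^{-l/2}$. The older generations contribute at most $2^{r-k}\|f\|_\infty$ to the sum.

### 3.2. Necessity of the drift condition

Under (PD), the quadratic form $u\mapsto P(u\otimes u)(x)$ is nonnegative, hence convex. Applying (PD) to $u-Qu(x)$ also gives $(Qu)^2\le P(u\otimes u)$. By monotone convergence, for functions $u,u_k$ with values in $[0,\infty]$ and probability weights $(w_k)$,
$$(Qu)^2\le P(u\otimes u),\qquad P\Big(\sum_kw_ku_k\otimes\sum_kw_ku_k\Big)\le\sum_kw_kP(u_k\otimes u_k). \tag{3.4}$$
We shall use that $1+\log(U/u_0)$ is a drift function whenever $U\ge u_0>0$, $U\not\equiv\infty$ and $P(U\otimes U)\le KU$.

For bounded $g$, define
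$$\|g\|_*=\inf\{s>0:\Lambda(|g|/s)\le1\}.$$
By Lemma 2.1 this is a seminorm, and $\|g\|_*\le s$ if and only if $\Lambda(|g|/s)\le1$. Moreover $\mu(|g|)\le\|g\|_*\le\|g\|_\infty$ and $\|Qg\|_*\le\|g\|_*$.

**Lemma 3.4.** *Assume (PD), and let $g,h,g_0,g_1,\dots$ be bounded.*

(a) *$\Lambda(g\vee h)\le\log2+\Lambda(g)\vee\Lambda(h)$.*

(b) *If $\Lambda(g)<0$, then $U_g=\sum_{r\ge0}2^{-r-1}e^{L^rg}$ satisfies $P(U_g\otimes U_g)\le2U_g$ and $\mu(U_g)\le2$.*

(c) *If $\|g_k\|_*\le1$ for all $k$, there is a drift function $V$ with $|g_k|\le V+k$ for all $k$.*

*Proof.* (a) By (3.4) and induction, $e^{L^r(g\vee h)}\le2^{2^r-1}(e^{L^rg}+e^{L^rh})$. Now use Lemma 2.1(a).

(b) The series converges a.e. by Lemma 2.1(a). By (3.4),
$$P(U_g\otimes U_g)\le\sum_r2^{-r-1}e^{L^{r+1}g}\le2U_g.$$
Hence $QU_g\le\sqrt{2U_g}\le U_g/2+1$, and so $Q^rU_g\le2^{-r}U_g+2$. By invariance, $\mu(U_g\wedge n)\le\mu((2^{-r}U_g+2)\wedge n)$. Let $r\to\infty$ and then $n\to\infty$.

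(c) Put $U=\sum_k2^{-k-1}U_{|g_k|-2}$ and $u_0=e^{-2}/2$. Then $\mu(U)\le2$, $U\ge u_0$, and $P(U\otimes U)\le2U$ by (3.4). Also $U\ge2^{-k-1}u_0e^{|g_k|}$. Take $V=1+\log(U/u_0)$. ∎

Let $\tau_C$ be the first $r\ge1$ such that some individual of $\mathbb G_r$ has its trait in $C$.

**Theorem 3.5.** *Assume (PD). The following are equivalent.*

(i) *Case (A) holds.*

(ii) *There is a drift function $V$ such that $\{V\le R\}$ is small for every $R<\infty$.*

(iii) *There are a nonempty small set $C$ and $c>0$ such that $\sup_{x\in C}\mathbb E_x\exp(c\,2^{\tau_C})<\infty$.*

(iv) *$\alpha_*<1$.*

*Proof.* (i) ⇒ (ii). Take a small set $C$ with $\gamma=-\Lambda(-\mathbf 1_C)>0$, and let $g=\gamma/2-\mathbf 1_C$. By Lemma 3.4(b), $U_g$ yields a drift function. If $U_g(y)\le R$, then Jensen's inequality gives
$$2^k\big(\gamma/2-Q^k\mathbf 1_C(y)\big)\le L^kg(y)\le\log(2^{k+1}R).$$
So $Q^k\mathbf 1_C(y)\ge\gamma/4$ for some $k$ depending only on $R$. By Lemma B.1, $\{U_g\le R\}$ is small.

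(ii) ⇒ (iv). By (3.1), $QV\le\frac34V+B\mathbf 1_{\{V\le4B\}}$. Apply Theorem B.2.

(iv) ⇒ (i). Apply Corollary 3.2 to $\mathbf 1_C-\mu(C)$, where $C$ is small and $\mu(C)>0$. This rules out (B).

(ii) ⇒ (iii). Take $R\ge B+4$ such that $C=\{V\le R\}$ is nonempty. For $x\in C$ and $r\ge1$, (3.1) gives
$$\mathbb P_x(\tau_C>r)\le\mathbb P_x\big(M_{\mathbb G_r}(V)>R2^r\big)\le\exp(R-4\cdot2^r).$$
Thus (iii) holds with $c=1$.

(iii) ⇒ (ii). The functions $Z_r(y)=\mathbb P_y(\tau_C>r)$ satisfy $Z_0=1$ and $Z_{r+1}=P(\mathbf 1_{C^c}Z_r\otimes\mathbf 1_{C^c}Z_r)$. Put
$$U=\sum_{r\ge0}2^{-r-1}e^{c2^r}Z_r\ge1/2,\qquad U'=\mathbf 1_{C^c}U.$$
By (iii), $U\le K$ on $C$, so $U\le U'+K$ everywhere. By (3.4), $P(U'\otimes U')\le2U$, and therefore
$$P(U\otimes U)\le4U+2K^2\le(4+4K^2)U.$$
If $U(y)\le R$, then $Z_r(y)\le1/2$ for some $r$ depending only on $R$. This forces $\sum_{j=1}^r2^jQ^j\mathbf 1_C(y)\ge1/2$, so $\{U\le R\}$ is small by Lemma B.1. ∎

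For chains that can stand still, the uniform ergodicity assumed in [3] turns out to be necessary.

**Corollary 3.6.** *Assume (PD) and $P(x,\{(x,x)\})\ge\eta>0$ for all $x$. Then (A) holds if and only if $Q$ is uniformly ergodic on an absorbing set of full measure.*

*Proof.* Any drift function satisfies $2V+\log\eta\le V+B$, so it is bounded on $\{V<\infty\}$. If (A) holds, Theorem 3.5(ii) and Theorem B.2 give uniform ergodicity on that set. For the converse, take $V=1$ on the absorbing set and $V=\infty$ elsewhere; then $\alpha_*<1$. ∎

For $\kappa\ge2$, say that $f$ *has exponent $\kappa$ under $\nu$* if, for some $K,c>0$ and all $r$ and $\delta$,
$$\mathbb P_\nu\big(|\overline M_{\mathbb G_r}(f)|>\delta\big)\le Ke^{-c\delta^\kappa2^r}.$$

**Theorem 3.7.** *Assume (PD) and $\alpha_*<1$, and put $\kappa_*=\max\{2,\ \log2/\log(1/\alpha_*)\}$.*

(a) *If $\kappa>\kappa_*$, or if $\kappa=2$ and $2\alpha_*^2<1$, then every bounded centered $f$ has exponent $\kappa$ under $\mathbb P_x$ for a.e. $x$.*

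(b) *If $2\le\kappa<\kappa_*$, then some bounded centered $f$ has exponent $\kappa$ under no initial law.*

*Proof.* Part (a) follows from Corollary 3.2.

For (b), suppose that $f$ has exponent $\kappa$ under some $\nu$, and let $1/\kappa+1/\kappa'=1$. By (2.2), $\Lambda(\lambda f)\le K|\lambda|^{\kappa'}$. Then (2.1) gives
$$\Lambda(\pm2^{k/\kappa}Q^kf)\le2^k\Lambda(\pm2^{-k/\kappa'}f)\le K.$$
By Lemma 3.4(a), $\|Q^kf\|_*\le(K+1)2^{-k/\kappa}$. By Lemma 3.4(c), $f$ satisfies (1.3) for every $\alpha>2^{-1/\kappa}$. If this were true of all bounded centered $f$, we would have $\alpha_*\le2^{-1/\kappa}$, that is, $\kappa\ge\kappa_*$. ∎

### 3.3. Moderate deviation principle

For bounded centered $f$, put
$$\xi_j(x,y,z)=2^j\big(Q^jf(y)+Q^jf(z)-2Q^{j+1}f(x)\big),\qquad
\sigma^2(f)=\sum_{j\ge0}2^{-j-1}\mu(P\xi_j^2)\in[0,\infty].$$
This is the variance in the subcritical central limit theorem of [2]. The sufficient condition holds for every BMC.

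**Proposition 3.8.** *Suppose that (A) holds. Let $f$ be bounded and centered, with $|Q^jf|\le a_jV$ for a drift function $V$ and $\sum_j2^ja_j^2<\infty$. Then $\sigma^2(f)<\infty$. For $x\in S_0$ with $V(x)<\infty$, under $\mathbb P_x$, the function $f$ satisfies the MDP along $\mathbb G_r$ at every scale, with variance $\sigma^2(f)$.*

*Proof.* See Section A.2. ∎

The following converse is our main result on moderate deviations. In particular, the MDP forces a strict gap below $1/\sqrt2$.

**Theorem 3.9.** *Assume (PD). The following are equivalent.*

(i) *$2\alpha_*^2<1$.*

(ii) *Every bounded centered $f$ has $\sigma^2(f)<\infty$ and, under $\mathbb P_x$ for a.e. $x$, satisfies the MDP along $\mathbb G_r$ at every scale with variance $\sigma^2(f)$.*

(iii) *Every bounded centered $f$ has $\sigma^2(f)<\infty$ and, under some initial law, satisfies the upper bound of this MDP at every scale.*

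*Proof.* Theorem 3.5 and Proposition 3.8 give (i) ⇒ (ii), and (ii) ⇒ (iii) is immediate. The implication (iii) ⇒ (i) is proved in Section A.3. ∎

## 4. Application: two models of cell lineages

### 4.1. The Gaussian bifurcating autoregressive process

Consider (1.1) and put $\bar\alpha=(|\alpha_0|+|\alpha_1|)/2$. Given the lineage, $Y_k$ is Gaussian, and its variance is bounded below for $k\ge1$. Comparing two starting points gives $d_k(x)\le K\bar\alpha^k(1+|x|)$. So (E) holds and bounded intervals are small. The function $f_0=\operatorname{sign}(y-\alpha_0x-\beta_0)$ satisfies the hypothesis of Theorem 2.4(b).

For Lipschitz functions, the bounds of [4] have speed $2^r$ when $2\bar\alpha^2<1$. For bounded functions, the true threshold involves the geometric mean of the slopes.

**Proposition 4.1.** *The process (1.1) is in case (A) if and only if $2|\alpha_0\alpha_1|<1$. One may then take $S_0=\mathbb R$.*

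*Proof.* For $v\in\mathbb G_r$, let $\pi_j(v)$ be the product of the $|\alpha_\eta|$ over the last $j$ edges leading to $v$. For $j<r$, the coefficient in $X_v$ of the noise of its ancestor in $\mathbb G_{r-j}$ is $\pm\pi_j(v)$. For uniform $v$, the factors of $\pi_j(v)$ are i.i.d. Note also that $m_x=\sup_v\mathbb E_x|X_v|$ is finite.

*Suppose that $2|\alpha_0\alpha_1|<1$.* Choose $a$ with $|\alpha_0\alpha_1|<a^2<1/2$. By the strong law of large numbers, there is $K$ such that, for every $r$, the set
$$H=\{v\in\mathbb G_r:\ \pi_j(v)\le Ka^j\text{ for all }j\le r\}$$
contains at least half of $\mathbb G_r$. The sum $F=\sum_{v\in H}|X_v|$ is a Lipschitz function of the noise. The square of its Euclidean Lipschitz constant is at most
$$\sum_j2^{r-j}(K2^ja^j)^2=O(2^r).$$
Gaussian concentration [16] gives $\mathbb P_0(F>(m_0+1)2^r)\le e^{-c2^r}$. Off this event, at least a quarter of the generation satisfies $|X_v|\le4(m_0+1)$. By Remark 2.3, (A) holds.

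The laws of $(X_i)_{i\ge2}$ under $\mathbb P_x$ and $\mathbb P_{x'}$ have square integrable densities with respect to each other. By the Cauchy–Schwarz inequality, (A) extends to every starting point.

*Suppose that $2|\alpha_0\alpha_1|\ge1$.* Fix $x$, and take $R\ge32m_x$ with $\mu(|y|\ge R/2)\le1/4$. Let $s_i$ be the sign of the product of the slopes from the root to $i$. For $0\le j<r$ and $i\in\mathbb G_{r-j}$, shift $\varepsilon_i$ by $s_iR2^{j/2}/r$. The squared Euclidean norm of this shift is $R^22^r/r$. It moves $X_v$, $v\in\mathbb G_r$, by a distance
$$\frac Rr\sum_{j<r}2^{j/2}\pi_j(v)\ge R\exp\Big(\frac1r\sum_{j<r}\log\big(2^{j/2}\pi_j(v)\big)\Big).$$
For uniform $v$, the exponent is symmetric about its mean, which is nonnegative. So at least half of the $X_v$ move by $R$ or more.

Before the shift, with probability at least $1/2$, at most $1/8$ of the $|X_v|$ exceed $R/2$. Hence the event
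$$E=\{\text{at least $3/8$ of the $|X_v|$, $v\in\mathbb G_r$, are at least }R/2\}$$
has probability at least $1/2$ under the shifted law. The density of that law has second moment at most $\exp(KR^22^r/r)$. By the Cauchy–Schwarz inequality,
$$\mathbb P_x(E)\ge\tfrac14\exp(-KR^22^r/r).$$
Since $x$ is arbitrary, (A) fails. ∎

If $\alpha_0^2+\alpha_1^2<1$, then $1+cx^2$ is a drift function for small $c$, and $2\bar\alpha^2<1$. Corollary 3.2 and Proposition 3.8 then give a subgaussian inequality and the MDP at every scale, for every bounded centered function.

**Remark 4.2.** Hypothesis (PD) is needed in Theorem 3.5. Take $\alpha_0=0.99$ and $\alpha_1=0.5$, so that (A) holds. Let $s>2$ solve $\alpha_0^s+\alpha_1^s=1$, and suppose that $V$ satisfies Theorem 3.5(ii). Small sets are bounded here, so $V\to\infty$ at infinity.

Let $\pi(v)$ be the product of the slopes from the root to $v$. For $|x|>R$, let $\mathcal L$ consist of the first vertex on each ray at which $\pi(v)|x|\le R$. Since $\sum_{\mathcal L}\pi(v)^s=1$, we have $|\mathcal L|\ge(|x|/R)^s$. Since $\pi(v)|x|\ge R/2$ on $\mathcal L$, a large choice of $R$ ensures $\mathbb E_xV(X_v)\ge B+1$ there. Iterating $2Q(V-B)\le V-B$ down to $\mathcal L$ gives $V(x)\ge(|x|/R)^s$. Then $LV\equiv\infty$, a contradiction.

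### 4.2. Size-structured cell division

In the model of [12], with a common growth rate, cells grow exponentially and split into two equal halves at a rate depending on their size. The deviation inequalities of [6] cover the case of bounded sizes. We consider unbounded sizes and a division rate proportional to $x^p$, $p>0$. A suitable multiple $Z_i$ of the $p$th power of the size at birth then satisfies
$$Z_{2i}=Z_{2i+1}=a(Z_i+E_i),\qquad a=2^{-p}, \tag{4.1}$$
where the $E_i$ are independent standard exponential variables.

Hypothesis (PD) holds because the sisters are equal. The density of $E_i$ has bounded variation, so comparing two starting points gives
$$d_k(z)\le Ka^k(1+z). \tag{4.2}$$

**Proposition 4.3.** *If $p\ge1$, then $\alpha_*\le2^{-p}$. From every starting point, each bounded centered function has exponent $2$ and satisfies the MDP along $\mathbb G_r$ at every scale. If $p<1$, case (B) holds.*

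*Proof.* For $V=1+z/2$ we have $LV=2+az-\log(1-a)$. So $V$ is a finite drift function when $a\le1/2$, and (4.2) gives (1.3) with $\alpha=a$. By Corollary 3.2, (A) holds with $S_0=S$. Proposition 3.8 gives the MDP.

If $E_1>Ra^{-r}$, then $Z_i>R$ for all $i\in\mathbb G_r$. This event has probability $\exp(-R2^{pr})$, which contradicts (A) when $p<1$ and $\mu([0,R])>0$. ∎

**Remark 4.4.** Fix any $a\in(0,1)$ in (4.1), and give $E_i$ a density proportional to $e^{-t^s}$ on $(0,\infty)$, where $s>0$ satisfies $a^s>1/2$. All moments are finite and (4.2) still holds. But the event $\{E_1>Ra^{-r}\}$ has probability at least $\exp(-Ka^{-sr})=e^{-o(2^r)}$, so the chain is in case (B). Thus neither the exponential inequalities of [3, 6] nor the MDP of [3] at every scale extend to geometrically ergodic chains, however small the rate.

## Appendix A: Proofs of the results of Section 3

### A.1. Proof of Theorem 3.1

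We work on the absorbing set $\{V<\infty\}$. Put $\theta=1/(3B)$ and $\rho=e^{1/3}<3/2$.

*Part 1. For $t\in[0,1]$,*
$$L^r\min\big(\theta V/2,\ t\theta^2V^2/8\big)\le t2^r+V. \tag{A.1}$$

Let $\phi_t=\log(1-t+te^{\theta V})$. For $u,v\ge1$ we have $(1-t+tu)(1-t+tv)\le1-t+tuv$. Also $P(e^{\theta V}\otimes e^{\theta V})\le\rho e^{\theta V}$. Hence
$$L\phi_t\le\log(1-t+t\rho e^{\theta V})\le(\rho-1)t+\phi_{t'},\qquad t'=\frac{\rho t}{1-t+\rho t}\le\min(1,\rho t).$$
By iteration,
$$L^r\phi_t\le\sum_{j<r}2^{r-1-j}(\rho-1)\rho^jt+\theta V\le t2^r+V.$$
If $g$ denotes the minimum in (A.1), then
$$e^g-1\le ge^g\le t\,\frac{\theta^2V^2}8\,e^{\theta V/2}\le t(e^{\theta V}-1).$$
So $g\le\phi_t$, and (A.1) follows.

*Part 2. Let $Z=V(x)+V(y)+V(z)$. If $P\xi=0$ and $|\xi|\le sZ$ with $s\le1$, then*
$$\log Pe^\xi\le c_1\min(sV,\ s^2V^2),\qquad c_1=4e^{3B}. \tag{A.2}$$

By (3.1), $Pe^{uZ}\le e^{3BuV}$ for $u\in[0,1]$. This gives $\log Pe^\xi\le3BsV$, which proves (A.2) at points where $sV>1/2$. Where $sV\le1/2$, we use $Z^2\le8V^2e^{Z/(2V)}$, with $V=V(x)$, to get
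$$Pe^\xi\le1+\tfrac12s^2P\big(Z^2e^{Z/(2V)}\big)\le1+4s^2V^2e^{3B}.$$

*Part 3. Proof of (3.2).* With $\xi_j$ defined as in Section 3.3,
$$M_{\mathbb G_r}(f)=\sum_{j<k}M_{\mathbb G_{r-1-j}}(\xi_j)+M_{\mathbb G_{r-k}}(2^kQ^kf).$$
We have $P\xi_j=0$, and $|\xi_j|\le2B2^ja_jZ$ by (3.1). Put
$$\Psi_j=M_{\mathbb G_{r-1-j}}(\log Pe^{2\lambda\xi_j})\quad(j<k),\qquad\Psi_k=2\lambda M_{\mathbb G_{r-k}}(2^kQ^kf).$$
By successive conditioning, $\exp\sum_{j<k}\big(2\lambda M_{\mathbb G_{r-1-j}}(\xi_j)-\Psi_j\big)$ has mean $1$. So the Cauchy–Schwarz inequality gives
$$\big(\mathbb E_xe^{\lambda M_{\mathbb G_r}(f)}\big)^2\le\mathbb E_x\exp\sum_{j\le k}\Psi_j. \tag{A.3}$$

Let $q_j=2^ja_j^2/\Sigma_k^2$ and $w_j=(q_j+2^{j-k})/3$, so that $\sum_{j\le k}w_j\le1$. The bound on $\lambda$ gives $|2\lambda\xi_j|\le s_jZ$ with $s_j=4Bc_0\sqrt{q_j2^{j-k}}$. Moreover,
$$s_j/w_j\le6Bc_0,\qquad s_j^2/w_j\le48B^2c_0^2\,2^{j-k}.$$
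If $c_0$ is small enough in terms of $B$, then (A.2) yields, for $j<k$,
$$w_j^{-1}\log Pe^{2\lambda\xi_j}\le\min\big(\theta V/2,\ 2^{j-k}\theta^2V^2/8\big).$$
By (A.1),
$$\log\mathbb E_xe^{\Psi_j/w_j}\le2^{r-k}+V(x).$$
The same bound holds for $j=k$ by (3.1), because $|\Psi_k|/w_k\le6c_0M_{\mathbb G_{r-k}}(V)$ and we may assume $6Bc_0\le1$. Hölder's inequality with the weights $w_j$, applied to (A.3), gives (3.2). Markov's inequality then gives (3.3). ∎

### A.2. Proof of Proposition 3.8

We begin with an expansion valid for every bounded centered $f$. Let $\omega_m(x)$ be the variance of $M_{\mathbb G_m}(f)$ under $\mathbb P_x$. Put
$$v_m=2^{-m}\mu(\omega_m),\qquad\bar\omega_m=\omega_m-\mu(\omega_m),\qquad g_m=2^mQ^mf.$$
Orthogonality of martingale increments gives $v_m=\sum_{j<m}2^{-j-1}\mu(P\xi_j^2)$, so $v_m\uparrow\sigma^2(f)$. For fixed $m$, uniformly on $S$ as $\lambda\to0$,
$$L^m(\lambda f)=\lambda g_m+\tfrac12\lambda^2(2^mv_m+\bar\omega_m)+O(|\lambda|^3). \tag{A.4}$$

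Now assume the hypotheses of the proposition, with $a_j>0$, and let $\Sigma^2=\sum_j2^ja_j^2$. For $|\lambda|\Sigma\le c_0$, apply (3.2) with the largest $k\le r$ such that $|\lambda|\Sigma2^{k/2}\le c_0$. This gives
$$L^r(\lambda f)\le2c_0^{-2}\lambda^2\Sigma^22^r+1+V. \tag{A.5}$$
The same bound applies to $g_m$, with $\Sigma^2$ replaced by $2^mR_m$, where $R_m=\sum_{j\ge m}2^ja_j^2$.

Fix $t\ne0$, and put $\lambda=tb_r2^{-r}$ and $\ell_r(g)=2^{-r}L^rg(x)$. Note that $2^{-r}=o(\lambda^2)$. By (A.4),
$$\ell_r(\lambda f)=\tfrac12\lambda^2v_m+D_r+o(\lambda^2),\qquad D_r=2^{-m}\ell_{r-m}\big(\lambda g_m+\tfrac12\lambda^2\bar\omega_m\big).$$

By Jensen's inequality,
$$D_r\ge\lambda Q^rf(x)+2^{-m-1}\lambda^2Q^{r-m}\bar\omega_m(x).$$
The right side is $o(\lambda^2)$, by (E) and because $a_r=o(2^{-r/2})$.

By convexity,
$$D_r\le2^{-m-1}\ell_{r-m}(2\lambda g_m)+2^{-m-1}\ell_{r-m}(\lambda^2\bar\omega_m).$$
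The first term is at most $(4c_0^{-2}R_m+o(1))\lambda^2$, by (A.5). The second is at most $o(\lambda^2)$, by (A), since $\bar\omega_m$ is bounded and centered.

Thus, for all $m$ and $m'$,
$$\tfrac12v_m\le\liminf_r\lambda^{-2}\ell_r(\lambda f)\le\limsup_r\lambda^{-2}\ell_r(\lambda f)\le\tfrac12v_{m'}+4c_0^{-2}R_{m'}.$$
Hence $\sigma^2(f)<\infty$ and $\lambda^{-2}\ell_r(\lambda f)\to\sigma^2(f)/2$. Theorem B.3 concludes. ∎

### A.3. Proof of Theorem 3.9, (iii) ⇒ (i)

Let $Tf=\sqrt2\,(Qf-\mu(f))$, so that $T^kf=2^{k/2}(Q^kf-\mu(f))$ for $k\ge1$. We shall show that the powers of $T$ decay geometrically for the seminorm $\|\cdot\|_*$. In Parts 1 to 3, $f$ is bounded and centered, and $\sigma^2=\sigma^2(f)$.

*Part 1. The pressure near $0$.* We claim that
$$\limsup_{\lambda\to0}\lambda^{-2}\Lambda(\lambda f)\le\sigma^2/2. \tag{A.6}$$
Let $\nu$ be the initial law given by (iii), let $J$ be as in (2.2), and fix $0<c<1/(2\sigma^2)$.

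Suppose that $J(t_n)<ct_n^2$ along a sequence $t_n\downarrow0$. Choose increasing integers $r_n$ with
$$t_n^22^{r_n}\ge n,\qquad\mathbb P_\nu\big(\overline M_{\mathbb G_{r_n}}(f)\ge t_n\big)\ge\exp(-ct_n^22^{r_n}).$$
Setting $b_r=t_n2^r$ for $r_n\le r<r_{n+1}$ defines a scale at which the upper bound fails for the set $[1,\infty)$. This contradicts (iii).

So $J(t)\ge ct^2$ on some interval $(0,t_0]$, and $J(t)\ge ct_0^2$ for $t\ge t_0$. By (2.2), $\Lambda(\lambda f)\le\lambda^2/(4c)$ for small $\lambda>0$. The same argument applies to $-f$, and (A.6) follows.

*Part 2. We show that $\|T^kf\|_*\to0$.* By (A.4), (2.1) and (A.6), as $\lambda\to0$,
$$\Lambda\big(\lambda g_m+\tfrac12\lambda^2\bar\omega_m\big)=2^m\Lambda(\lambda f)-2^{m-1}\lambda^2v_m+O(|\lambda|^3)\le2^{m-1}\lambda^2(\sigma^2-v_m+o(1)).$$
Applying (A.6) to $\bar\omega_m$ gives $\Lambda(-\frac12\lambda^2\bar\omega_m)=O(\lambda^4)$. We average these two estimates by convexity and put $s=\lambda/2$. This yields
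$$\Lambda(sg_m)\le2^ms^2(\sigma^2-v_m+o(1))\qquad(s\to0).$$
For $k>m$ we have $T^kf=2^{k-m}Q^{k-m}(2^{-k/2}g_m)$. So (2.1) gives, for every real $t$,
$$\limsup_k\Lambda(tT^kf)\le\limsup_k2^{k-m}\Lambda(t2^{-k/2}g_m)\le t^2(\sigma^2-v_m).$$
Let $m\to\infty$. By Lemma 3.4(a), $\limsup_k\Lambda(t|T^kf|)\le\log2<1$ for every $t>0$. Hence $\|T^kf\|_*\to0$.

*Part 3. Square summability.* Write $\|\cdot\|_2$ for the norm of $L^2(\mu)$. By (PD), with $u=Q^jf$,
$$4^{-j}P\xi_j^2=2\big(Q(u^2)-(Qu)^2\big)+2\big(P(u\otimes u)-(Qu)^2\big)\ge2\big(Q(u^2)-(Qu)^2\big).$$
Since $\|Q^jf\|_2\to0$, summation by parts gives
$$\sum_k2^k\|Q^kf\|_2^2\le\sum_j2^{j+1}\big(\|Q^jf\|_2^2-\|Q^{j+1}f\|_2^2\big)\le2\sigma^2<\infty.$$

*Part 4. Uniformity in $f$.* Let $\mathcal U$ be the unit ball of $L^\infty(\mu)$. By Parts 2 and 3 and the uniform boundedness principle, there is $K_0$ such that for all $f\in\mathcal U$
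$$\sup_{k\ge1}\|T^kf\|_*\le K_0,\qquad\sum_{k\ge1}\|T^kf\|_2^2\le K_0^2. \tag{A.7}$$
We also claim that for every $\eta>0$ there are $k_0$ and $\zeta>0$ such that
$$\|T^kg\|_*\le\eta\qquad\text{whenever }k\ge k_0,\ g\in\mathcal U\text{ and }\mu(|g|)\le\zeta. \tag{A.8}$$

Indeed, $\mathcal U$ is complete for the $L^1(\mu)$ distance. The sets
$$F_n=\{f\in\mathcal U:\ \|T^kf\|_*\le\eta/2\text{ for all }k\ge n\}$$
are closed by Lemma 2.1(d), and they cover $\mathcal U$ by Part 2. By Baire's theorem, some $F_{k_0}$ contains a closed ball of $\mathcal U$, with center $f_0$ and radius $\zeta>0$.

Given $g$ as in (A.8), let $f_1$ be $f_0+g$ truncated to $[-1,1]$, and let $f_2=f_1-g$. Both functions lie in $\mathcal U$ and differ from $f_0$ by at most $|g|$. So both lie in $F_{k_0}$, and (A.8) follows from $g=f_1-f_2$.

*Part 5. A splitting.* Let $\|g\|_*\le1$ and $l\ge1$. Let $g''$ be $Q^lg$ truncated to $[-1,1]$, and let $g'=Q^lg-g''$. Then
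$$g''\in\mathcal U,\qquad\mu(|g''|)\le\mu(|g|),\qquad|g'|\le(Q^l|g|-1)\vee0.$$
By (2.1), $\Lambda(2^l(Q^l|g|-1))\le0$. So Lemma 3.4(a) gives $\|g'\|_*\le2^{-l}$.

Put $n_k=\sup_{\|g\|_*\le1}\|T^kg\|_*$ and $p_k=\sup_{f\in\mathcal U}\|T^kf\|_*$. For $k\ge1$ we have $T^{k+l}=2^{l/2}T^kQ^l$, and hence
$$\|T^{k+l}g\|_*\le2^{-l/2}n_k+2^{l/2}\|T^kg''\|_*. \tag{A.9}$$
In particular, with $l=1$,
$$n_{k+1}\le n_k/\sqrt2+\sqrt2\,p_k. \tag{A.10}$$
Since $n_1\le2\sqrt2$ and $p_k\le K_0$, it follows that $N=\sup_kn_k$ is finite.

*Part 6. Conclusion.* Fix $\eta>0$ and $l\ge1$. Take $k_0$ and $\zeta$ from (A.8), and an integer $m\ge\zeta^{-2}$.

Let $f\in\mathcal U$. By (A.7), there is $j\in\{1,\dots,m\}$ with $\|T^jf\|_2\le K_0\zeta$. The function $g=T^jf/K_0$ then satisfies $\|g\|_*\le1$ and $\mu(|g|)\le\zeta$. For $n\ge k_0+l+m$, apply (A.9) and (A.8) with $k=n-j-l$ to get
$$\|T^nf\|_*\le K_0\big(2^{-l/2}N+2^{l/2}\eta\big).$$
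Neither this bound nor the range of $n$ depends on $f$. Letting $\eta\to0$ and then $l\to\infty$ shows that $p_n\to0$. By (A.10), $n_k\to0$.

The sequence $(n_k)$ is submultiplicative, so $n_k\le K\beta^k$ for some $\beta\in(0,1)$. Thus every bounded centered $f$ satisfies
$$\|Q^kf\|_*\le K\|f\|_\infty(\beta/\sqrt2)^k.$$
By Lemma 3.4(c), $\alpha_*\le\beta/\sqrt2<1/\sqrt2$. ∎

## Appendix B: Results quoted from the literature

Under (E), the kernel $Q$ is $\mu$-irreducible and aperiodic, so the theory of [18] applies.

**Lemma B.1.**

(a) *There are small sets of measure arbitrarily close to $1$.*

(b) *If $C$ is small and $\mu(A)>0$, then $\inf_CQ^m\mathbf 1_A>0$ for some $m\ge1$.*

(c) *If $C$ is small and $\inf_{C'}\max_{j\le m}Q^j\mathbf 1_C>0$ for some $m$, then $C'$ is small.*

Part (b) follows from (E) and the definition of a small set. In (c), the set $C'$ is petite, hence small by [18, Theorem 5.5.7]. A small set of positive measure exists by [18, Theorem 5.2.2]. By (c), every set on which $d_r\to0$ uniformly is then small, and Egorov's theorem gives (a).

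**Theorem B.2** ([18, Theorem 15.0.1]). *Let $V\ge1$ be finite at some point, and suppose that $QV\le\lambda V+B\mathbf 1_C$ with $\lambda<1$ and $C$ small. Then there are $a<\infty$ and $\alpha<1$ such that $|Q^kf-\mu(f)|\le a\alpha^kV$ for all $k$ and all $f$ with $|f|\le V$.*

**Theorem B.3** (Gärtner–Ellis and Varadhan; [11, Theorems 2.3.6 and 4.3.1]). *Let $(b_r)$ be a scale, and put*
$$G_r(t)=\frac{|\mathbb H_r|}{b_r^2}\log\mathbb E\exp\Big(\frac{tb_r}{|\mathbb H_r|}M_{\mathbb H_r}(f)\Big).$$
*If $G_r(t)\to\sigma^2t^2/2$ for every real $t$, then $f$ satisfies the MDP at this scale with variance $\sigma^2$. The converse holds if $\sup_rG_r(t)<\infty$ for every $t$.*
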